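# Parameter-Agnostic Nonconvex Minimax Optimization at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** TiAda solves stochastic nonconvex-strongly-concave minimax problems with $O(\epsilon^{-(4+\delta)})$ samples and no knowledge of the problem parameters. We improve this guarantee in two ways, assuming only smoothness, strong concavity, a finite primal gap and bounded variance. First, a single-loop method with one sample per iteration drives the mean squared gradient to zero at the rate $O(1/T+\sigma/\sqrt T)$, with no logarithmic loss. Second, another parameter-agnostic method needs only
$$O\big(\sqrt\kappa\,l\Delta\,\epsilon^{-2}+\kappa\,l\Delta\,\sigma^2\epsilon^{-4}\big)$$
samples plus lower-order terms, with an absolute constant. Here $l$, $\kappa$, $\Delta$ and $\sigma^2$ are the smoothness, condition number, primal gap and variance. This matches the lower bound for algorithms that know all four parameters.

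## 1 Introduction

An optimization method is *parameter-agnostic* if it can be run without knowing constants such as the smoothness or the noise level. AdaGrad has this property for smooth minimization (Ward et al., 2020). We ask how much the property costs for
$$\min_{x\in\mathbb R^{d_1}}\max_{y\in\mathcal Y}f(x,y),\tag{1}$$
where $\mathcal Y\subseteq\mathbb R^{d_2}$ is closed and convex, and $f$ is nonconvex in $x$ and strongly concave in $y$ (NC-SC).

Gradient descent ascent (GDA) needs a primal-to-dual stepsize ratio below an unknown threshold, and ordinary adaptive stepsizes do not find it (Yang et al., 2022). TiAda (Li, Yang and He, 2022) overcomes this in a single loop by letting the ratio decay. It reaches an $\epsilon$-stationary point with $O(\epsilon^{-2})$ exact gradients or $O(\epsilon^{-(4+\delta)})$ stochastic gradients. Three gaps remain in the stochastic guarantee:

- (a) The exponent is not optimal.
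- (b) It assumes bounded stochastic gradients, a bounded primal function, Lipschitz second derivatives and an interior dual optimum.
- (c) It contains a transient term of order $\kappa^{\Theta(1/\delta)}$.

The benchmark for (c) is the lower bound of Wu et al. (2026). When $\kappa$ and $l\Delta/\epsilon^2$ exceed absolute constants, every randomized algorithm, even one that knows the parameters, needs
$$\Omega\left(\frac{\sqrt\kappa\,l\Delta}{\epsilon^2}+\frac{\kappa l\Delta\sigma^2}{\epsilon^4}+\frac{\kappa^2\sigma^2}{\epsilon^2}+\sqrt\kappa\log_+\frac{\|\nabla_yf(x_0,y_0)\|}{\epsilon\sqrt\kappa}\right)\tag{2}$$
oracle calls in the worst case to make the primal gradient at most $\epsilon$ with probability $2/3$. Their upper bound uses the parameters and loses the tenth power of a logarithm on every term.

Our contributions are as follows.

- **Gaps (a) and (b), in a single loop.** Algorithm 1 uses one sample per iteration and does not know the horizon. Its complexity is $O(\epsilon^{-2}+\sigma^2\epsilon^{-4})$, without any of the four assumptions in (b) (Theorem 1).
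- **All three gaps.** Algorithm 2 attains the two leading terms of (2) up to an absolute constant without knowing $l,\mu,\Delta,\sigma$ or $\epsilon$ (Theorem 2). Logarithms multiply only lower-order terms. To our knowledge this is new even for known parameters. Algorithm 2 uses nested loops and mini-batches.

### 1.1 Related Work

**Parameter-agnostic minimax algorithms.** NeAda (Yang et al., 2022) is a two-loop method with a near-optimal rate. Two later single-loop methods are closest to Theorem 1.

- Gong et al. (2025) bound the average gradient norm, with high probability, by $\widetilde O(T^{-1/2}+\sigma^{1/4}T^{-3/8}+\sigma^{1/2}T^{-1/4})$. They require the noise norm to be almost surely bounded above and below.
- Zhai et al. (2026) obtain $O(T^{-1/4})$ under mean-squared smoothness and a gradient bound.

Theorem 1 needs none of these conditions, adapts to $\sigma$ without logarithms, and controls the squared norm. Backtracking methods appear in Aybat et al. (2024) and, for exact gradients, in Yang et al. (2024).

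**NC-SC complexity.** With known parameters, proximal methods achieve $\widetilde O(\sqrt\kappa\epsilon^{-2})$ with exact gradients (Lin et al., 2020b). SAPD+ achieves $O(\kappa\epsilon^{-4})$ in terms of a primal-dual initial gap (Zhang et al., 2022). Lower bounds linear in $\kappa$ are due to Zhou (2026), Zhang et al. (2026) and Wu et al. (2026). Zhou notes that a matching primal-gradient upper bound under only a primal gap needs a separate argument. Theorem 2 supplies one.

**The price of adaptivity.** In nonconvex minimization, grid search with validation matches tuned SGD up to logarithmic factors (Attia and Koren, 2024; Khaled and Jin, 2024; Zhao et al., 2026). In nonsmooth convex optimization, some multiplicative loss is unavoidable (Carmon and Hinder, 2024). Algorithm 2 builds on grid search, but lets the guesses share their progress, which removes the loss from the leading terms.

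**Borrowed tools.** Algorithm 1 combines the doubling trick with a moving-average primal gradient (Guo et al., 2021). Algorithm 2 takes coarse proximal steps and refines a random one, as in Wu et al. (2026). Its inner solver is accelerated stochastic approximation (Ghadimi and Lan, 2012) with an inexact oracle (Devolder et al., 2014). Kovalev and Gasnikov (2022) gave an optimal deterministic solver for such subproblems. We also use medians (Nemirovski and Yudin, 1983), stratified quadrature (Haber, 1966), and random gradients along a segment to estimate function differences (Cutkosky et al., 2023).

### 1.2 Notations

We write $y^*(x)$ for the inner maximizer, $\Phi(x)=f(x,y^*(x))$ and $\Phi^*=\inf\Phi$. The dual gap is $\Gamma(x,y)=\Phi(x)-f(x,y)$, and $\kappa=l/\mu$. The projection onto $\mathcal Y$ is $\mathcal P_{\mathcal Y}$, and the initial point is $(x_0,y_0)$ with $y_0\in\mathcal Y$.

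## 2 Method

### 2.1 Time-Scale Adaptivity in a Single Loop

**Algorithm 1.** Set $\gamma=r=1$. To *reset* means to set $(x,y,m,V,S)=(x_0,y_0,0,0,0)$. Reset, and for $t=0,1,\dots$:

1. Record $(x_t,y_t)=(x,y)$ and draw a stochastic gradient $(g^x,g^y)$ there.
2. Set $x^+=x-r\gamma m$, $\ y^+=\mathcal P_{\mathcal Y}(y+\gamma g^y)$, and $m^+=(1-\gamma)m+\gamma g^x$.
3. Add $\gamma^2\|g^x\|^2+\gamma\langle g^y,y^+-y\rangle$ to $V$, and add $\gamma\|m\|^2$ to $S$.
4. If $V>1$, halve $\gamma$, set $r=1$ and reset. Otherwise, if $r^2S>1$, halve $r$ and reset. Otherwise set $(x,y,m)=(x^+,y^+,m^+)$.

In TiAda, the ratio is driven by raw squared gradients, so noise keeps pushing it down after it is already small enough. This causes the loss of $\delta$. Here the raw gradients control only $\gamma$. The ratio $r$ is controlled by the averaged gradient $m$, and further halvings become unlikely once $r$ is small enough.

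### 2.2 Adapting to Every Parameter

Algorithm 2 takes a budget $T$ and an integer $J$, by default $J=\lceil(\log_2T)^2\rceil$. Let $c$ be a large absolute integer constant, and put
$$M=J^5,\qquad n=\lfloor T/(10M)\rfloor,\qquad q=\lfloor T/J^{11}\rfloor .$$
A *guess* is a pair $(L,\alpha)=(2^i,2^{-j})$ with $|i|\le J$ and $2\le j\le J$. It stands for $(l,(8\kappa)^{-1/2})$. The first three routines below depend on a guess. A call that would have batch size zero is skipped, and a trial containing such a call fails.

**Prox$(z,x,y;N,B)$.** Let $G^x,G^y$ denote averages of $B$ fresh stochastic gradients. Set $u=y$ and repeat $N$ times:
$$\begin{aligned}
&w\leftarrow (y+\alpha u)/(1+\alpha),\\
&x\leftarrow z-G^x(x,w)/(2L)\quad\text{(four times)},\\
&u\leftarrow\mathcal P_{\mathcal Y}\big((1-\alpha)u+\alpha w+G^y(x,w)/(8L\alpha)\big),\\
&y\leftarrow(1-\alpha)y+\alpha u .
\end{aligned}$$
Return the final pair $(x,y)$. Also return the average $\bar x$ of the values of $x$ at the ends of the repetitions, with the $t$-th weighted proportionally to $(1-\alpha)^{-t}$.

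**Long$(z)$.** Run Prox$(z,z,y_0;N,\lfloor q/N\rfloor)$ with $N=cJ/\alpha$. Its *frozen* version omits the updates of $x$.

**Trial$(x,\theta,\hat\epsilon)$.** Put
$$s=\frac{\hat\epsilon}{8L},\qquad K=\Big\lceil \frac{320\,\theta}{Ls^2}\Big\rceil,\qquad \rho=\min\Big\{s,\frac{320\,\theta}{Ls}\Big\}.$$
Set $z_0=x$ and run Long$(z_0)$. For $k=0,\dots,K-1$, run Prox with center $z_k$, started from the previously returned pair, with $N=20/\alpha$ and $B=\lfloor n/(KN)\rfloor$. With $\bar x_k$ the returned average, set
$$z_{k+1}=z_k+\lambda_k(\bar x_k-z_k),\qquad \lambda_k=\min\{1,\rho/\|\bar x_k-z_k\|\}.$$
Return the *proposal* $x^+=z_K$. Also return the *candidate* $\tilde x$, which is the average from Long$(z_k)$ for a uniformly random $k<K$.

The next three routines do not depend on a guess.

**Dual$(x)$.** Run frozen Long$(x)$ $cJ$ times for every guess, and discard outputs farther than $4^J$ from $y_0$. Start from $y=y_0$. For each remaining output $y'$, replace $y$ by the result of $cJ$ bisection steps for maximizing $f(x,\cdot)$ on $[y,y']$. Each step uses the sign of the median of $cJ$ estimates of the directional derivative, each with batch size $q$. Return $y$.

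**Norm$(x)$.** Return the median of $cJ$ copies of $\|G^x(x,\mathrm{Dual}(x))\|$ with batch size $q$, using one call of Dual.

**Compare$(x,x^+,\theta)$.** Let $y=\mathrm{Dual}(x)$ and $y^+=\mathrm{Dual}(x^+)$, and put
$$I_x=f(x^+,y^+)-f(x,y^+),\qquad I_y=f(x,y^+)-f(x,y).$$
Each is a line integral over a segment. Split the segment into $q$ equal cells, and estimate the integral using one stochastic gradient at a uniform point of each cell. Let $\hat I_x,\hat I_y$ be medians of $cJ$ such estimates. *Pass* if $\hat I_x+\min\{\hat I_y,0\}\le-\theta$.

**Algorithm 2.** Set $x=\hat x=x_0$, $\hat\epsilon=\mathrm{Norm}(x_0)$ and $\theta=2^{-J}$. Give every guess $cJ$ credits, and begin in the *rising* phase. Perform $M$ rounds, stopping early if $\hat\epsilon=0$:

1. Run Trial$(x,\theta,\hat\epsilon)$ with the first guess that has positive credit.
2. If $\|\tilde x-x_0\|\le2^J$ and $\mathrm{Norm}(\tilde x)\le\hat\epsilon/2$, set $\hat x=\tilde x$ and let $\hat\epsilon$ be this estimate. Otherwise, if Compare$(x,x^+,\theta)$ passes, set $x=x^+$. Either event is a *success*.
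3. The guess gains one credit on a success and loses one otherwise.
4. If Compare passed during the rising phase, double $\theta$. If no guess has credit left, halve $\theta$ and end the rising phase for good. Whenever $\theta$ changes, restore all credits to $cJ$.

Return $\hat x$ and $\hat y=\mathrm{Dual}(\hat x)$.

A wrong guess can keep consuming the budget only by making progress, and that progress is shared with all other guesses. The rising phase finds the scale of $\Delta$ from below. This matters because quadrature cannot be trusted on very long segments.

## 3 Theoretical Analysis

**Assumption 1 (smoothness).** For $x,x'\in\mathbb R^{d_1}$ and $y,y'\in\mathcal Y$, each of $\nabla_xf$ and $\nabla_yf$ changes by at most $l(\|x-x'\|+\|y-y'\|)$ between $(x,y)$ and $(x',y')$.

**Assumption 2 (strong concavity and primal gap).** Each $f(x,\cdot)$ is $\mu$-strongly concave on $\mathcal Y$ with $0<\mu\le l$, and $\Phi(x_0)-\Phi^*\le\Delta$.

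**Assumption 3 (stochastic gradients).** Given the past, an oracle call at $(x,y)$ returns $g$ with $\mathbb Eg=\nabla f(x,y)$ and $\mathbb E\|g-\nabla f(x,y)\|^2\le\sigma^2$. Every call uses a fresh sample.

*Remark.* We measure stationarity by
$$\mathcal S(x,y)=\|\nabla\Phi(x)\|^2+l^2\|y-y^*(x)\|^2.$$
Always $\|\nabla_xf\|^2\le2\mathcal S$. If $y^*(x)$ is interior, then also $\|\nabla_yf\|^2\le\mathcal S$. Our bounds therefore imply bounds in the measure used for TiAda.

### 3.1 The Single-Loop Method

**Theorem 1.** Under Assumptions 1–3, Algorithm 1 satisfies, for every $T\ge1$,
$$\frac1T\sum_{t=0}^{T-1}\mathbb E\,\mathcal S(x_t,y_t)\le C\Big(\frac1T+\frac{\sigma}{\sqrt T}\Big).$$
The constant $C$ is bounded by a polynomial in $l$, $1/\mu$, $\Delta$, $\sigma$ and $\|\nabla f(x_0,y_0)\|$.

For $\sigma=0$ this recovers TiAda's deterministic rate without the interior assumption. For $\sigma>0$ it improves $\epsilon^{-(4+\delta)}$ to $\epsilon^{-4}$.

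### 3.2 Optimal Dependence on All Parameters

**Theorem 2.** There are absolute constants $c$ and $C$ with the following property. Let Assumptions 1–3 hold, let $\epsilon>0$, and put $H=\max\{2,l,1/\mu,\Delta,\|\nabla f(x_0,y_0)\|,\epsilon,1/\epsilon\}$. If $J\ge C\log_2H$ and
$$T\ge C\left(\frac{\sqrt\kappa\,l\Delta}{\epsilon^2}+\frac{\kappa l\Delta\sigma^2}{\epsilon^4}\right)+CJ^{36}\left(\sqrt\kappa+\frac{\kappa^2\sigma^2}{\epsilon^2}\right),\tag{3}$$
then Algorithm 2 makes at most $T$ oracle calls and $\mathbb E\,\mathcal S(\hat x,\hat y)\le\epsilon^2$.

With the default $J$, the only inputs are the initial point and the budget. The condition on $J$ then holds once $T\ge2^{\sqrt{C\log_2H}}=H^{o(1)}$.

By Markov's inequality, (3) is comparable with (2). It is optimal up to an absolute constant when $l\Delta/\epsilon^2\ge\kappa J^{36}$, and hence for all small $\epsilon$. Elsewhere in the range of (2), it is optimal up to a power of $J$. Taking $\mathcal Y=\{0\}$ gives the corresponding result for nonconvex minimization.

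*Remark (the overhead cannot vanish).* No parameter-agnostic algorithm attains (2) uniformly without an extra term that grows with $H$. Take $\mathcal Y=\{0\}$, $x_0=0$, exact gradients, and
$$f(x,y)=a\,\phi(x/a)-y^2/(2a),\qquad \phi'(u)=\max\{-1,\min\{1,u-2\}\},$$
with $a$ uniform on $\{4,4^2,\dots,4^k\}$. Here $\kappa=1$ and $l\Delta=3/2$, so for $\epsilon=1/2$ the expression in (2) is $O(1)$.

The windows $(a,3a)$ are disjoint, and $\Phi'=\pm1$ outside the relevant window. For a fixed random seed, the queries and outputs reachable through at most $T$ answers $\pm1$ number fewer than $2^{T+1}$. Hence $|\Phi'(\hat x)|=1$ with probability at least $1-2^{T+1}/k$. This forces $T=\Omega(\log k)=\Omega(\log\log H)$.

## 4 Conclusion

Not knowing the parameters of an NC-SC problem costs only a constant factor in the leading terms of its complexity. The optimal dependence on $\epsilon$ is also attainable in a single loop under bounded variance alone.

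The two results concern different algorithms. We have not obtained the optimal dependence on $\kappa$ in a single loop, and we have not determined the least possible overhead in the lower-order terms. The constants in Algorithm 2 are large and unoptimized, and we make no empirical claims.

## A Helper Lemmas

**Lemma 1.** The map $y^*$ is $\kappa$-Lipschitz, and $\nabla\Phi(x)=\nabla_xf(x,y^*(x))$ is $2\kappa l$-Lipschitz. For $y\in\mathcal Y$ and $e=\|y-y^*(x)\|$,
$$\langle\nabla_yf(x,y),y-y^*(x)\rangle\le-\mu e^2,\qquad \tfrac\mu2e^2\le\Gamma(x,y)\le\tfrac1{2\mu}\|\nabla_yf(x,y)\|^2.$$

The first sentence is Lemma 4.3 of Lin et al. (2020a). Boundedness of $\mathcal Y$ is not needed, since strong concavity keeps the maximizers locally bounded. The inequalities follow from strong concavity and the optimality of $y^*(x)$.

**Lemma 2.** $\|y^*(x)-y^*(x')\|^2\le\kappa\|x-x'\|^2+\frac4\mu(\Phi(x)+\Phi(x')-2\Phi^*)$.

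*Proof.* Let $y=y^*((x+x')/2)$. Smoothness gives $f(x,y)+f(x',y)\ge2\Phi^*-\frac l4\|x-x'\|^2$. Lemma 1 gives $\Gamma(x,y)+\Gamma(x',y)\ge\frac\mu4\|y^*(x)-y^*(x')\|^2$. Add the two inequalities. ∎

**Lemma 3.** If $k$ independent estimates of a number each have mean squared error at most $v$, then their median is within $2\sqrt v$ of it, except with probability $e^{-k/8}$.

This follows from the inequalities of Chebyshev and Hoeffding.

## B Proofs

### B.1 Proof of Theorem 1

Here $C$ denotes varying quantities with the polynomial dependence stated in the theorem. Consider the first $T$ iterations. A *run* is a maximal block of them between resets. *Stage $k$* consists of the runs with $\gamma=2^{-k}$.

**One run.** Condition on the history before the run, and relabel its iterations $t=0,\dots,\tau$. Then $\tau$ is a bounded stopping time. Let $(x_{\tau+1},y_{\tau+1})$ be the last computed pair $(x^+,y^+)$. Write
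$$p_t=\nabla\Phi(x_t),\quad e_t=\|y_t-y^*(x_t)\|,\quad \delta_t=m_t-p_t,\quad d_t=y_{t+1}-y_t,\quad b_t=\kappa r\|m_t\|,$$
and $\xi_t=g_t-\nabla f(x_t,y_t)$. Let $\mathcal M,\mathcal E,\mathcal D$ be the expectations of $\gamma\sum_{t\le\tau}$ applied to $\|m_t\|^2$, $e_t^2$ and $\|\delta_t\|^2$, respectively.

The projection gives $\gamma\langle g_t^y,d_t\rangle\ge\|d_t\|^2$. Convexity gives $\|m_{t+1}\|^2\le(1-\gamma)\|m_t\|^2+\gamma\|g_t^x\|^2$. Since there is no reset before $\tau$,
$$\sum_{t<\tau}\big(\gamma^2\|g_t^x\|^2+\gamma\langle g_t^y,d_t\rangle\big)\le1,\qquad \gamma\|m_\tau\|^2+\gamma^2\sum_{t<\tau}\|m_t\|^2\le1.\tag{4}$$
In particular, the iterates up to time $\tau$ are bounded, and the final value of $S$ is at most $r^{-2}+1$.

If $a_t$ is bounded and determined before sample $t$, then $\mathbb E\sum_{t\le\tau}\langle a_t,\xi_t\rangle=0$. The last term has absolute value at most $(\sum_{t\le\tau}\|a_t\|^2\|\xi_t\|^2)^{1/2}$. By Jensen's inequality and $\gamma\le1$,
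$$\gamma\Big|\mathbb E\sum_{t<\tau}\langle a_t,\xi_t\rangle\Big|\le\sigma\Big(\gamma\,\mathbb E\sum_{t\le\tau}\|a_t\|^2\Big)^{1/2}.\tag{5}$$

*Dual error.* The projection inequality gives
$$\|y_{t+1}-y^*(x_t)\|^2\le e_t^2+2\gamma\langle g_t^y,y_t-y^*(x_t)\rangle+2\gamma\langle g_t^y,d_t\rangle-\|d_t\|^2.$$
The maximizer moves by at most $\gamma b_t$. Passing to $e_{t+1}^2$ therefore adds at most $2\gamma b_t(e_t+\|d_t\|)+\gamma^2b_t^2$. By Lemma 1 and Young's inequality,
$$e_{t+1}^2\le(1-\mu\gamma)e_t^2+2\gamma\langle\xi_t^y,y_t-y^*(x_t)\rangle+2\gamma\langle g_t^y,d_t\rangle+(2+1/\mu)\gamma b_t^2.$$
Sum over $t<\tau$ and use (4) and (5). This gives $\min\{1,\mu\}\mathcal E\le C(1+r^2\mathcal M)+2\sigma\sqrt{\mathcal E}$, so $\mathcal E\le C(1+r^2\mathcal M)$.

*Averaging error.* We have $\delta_{t+1}=\delta_t+\gamma(g_t^x-m_t)-(p_{t+1}-p_t)$ and $\|p_{t+1}-p_t\|\le2l\gamma b_t$. Also $g_t^x-m_t$ is within $le_t$ of $\xi_t^x-\delta_t$. Expanding the square,
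$$\|\delta_{t+1}\|^2\le(1-\gamma)\|\delta_t\|^2+2\gamma\langle\delta_t,\xi_t^x\rangle+2l^2\gamma(e_t^2+8b_t^2)+2\gamma^2\|g_t^x-m_t\|^2.$$
By (4), the last terms sum to at most $8$ over $t<\tau$. As before, (5) gives $\mathcal D\le C(1+r^2\mathcal M)$.

*Descent.* For $t\le\tau$,
$$\Phi(x_{t+1})\le\Phi(x_t)-\tfrac{r\gamma}2\|m_t\|^2+\tfrac{r\gamma}2\|\delta_t\|^2+\kappa lr^2\gamma^2\|m_t\|^2.$$
Thus $\mathcal M\le2\Delta/r+\mathcal D+2\kappa lr\mathcal M\le C_1(1/r+r\mathcal M)$, with $C_1$ of the same type as $C$.

If $r\le1/(2C_1)$, this gives $\mathcal M\le2C_1/r$. Otherwise $\mathcal M\le2r^{-2}\le4C_1/r$. Since $\mathcal M$ is the expected final value of $S$, every run satisfies
$$\mathbb E\sum_{t\le\tau}\big(\|p_t\|^2+e_t^2+\|m_t\|^2\big)\le\frac C{r\gamma},\qquad \mathbb P(\text{the run ends by halving }r)\le r^2\mathcal M\le Cr.\tag{6}$$

**All runs.** Apply the second bound in (6) to the two preceding runs. It shows that a stage, once begun, reaches $r=2^{-j}$ with probability at most $C4^{-j}$. Hence stage $k$ has at most $C$ runs in expectation. Its expected contribution to
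$$W=\sum_{t<T}\big(\|p_t\|^2+e_t^2+\|m_t\|^2\big)$$
is at most $C2^k\sum_j2^j4^{-j}$. If $K\le T$ is the last stage begun, then
$$\mathbb EW+\mathbb E\sum_{\text{runs}}\gamma^{-1}\le C\,\mathbb E2^K.\tag{7}$$

**The last stage.** Consider a run with $\gamma\le1/(2l)$, and put $u_t=\langle g_t^y,d_t\rangle/\gamma\ge\|d_t\|^2/\gamma^2$. Smoothness gives
$$u_t\le\gamma^{-1}[\Gamma(x_t,y_t)-\Gamma(x_t,y_{t+1})]+\tfrac14u_t+\|\xi_t^y\|\sqrt{u_t}.$$
Therefore $u_t\le2\gamma^{-1}[\Gamma(x_t,y_t)-\Gamma(x_t,y_{t+1})]+2\|\xi_t^y\|^2$. By Lemma 1,
$$\Gamma(x_{t+1},y_{t+1})-\Gamma(x_t,y_{t+1})\le l\gamma e_{t+1}\|m_t\|+2\kappa l\gamma^2\|m_t\|^2.$$
Telescope, and use $\Gamma\ge0$ and $\|g_t^x\|^2\le2\|\xi_t^x\|^2+4\|p_t\|^2+4l^2e_t^2$. The final value of $V$ then satisfies
$$V/\gamma^2\le C/\gamma+C\sum_{t\le\tau}\big(\|p_t\|^2+e_t^2+\|m_t\|^2\big)+2\sum_{t\le\tau}\|\xi_t\|^2.$$

Let $k_0\ge0$ be the least integer with $2^{k_0}\ge2l$. If $K>k_0$, the last run of stage $K-1$ has $V/\gamma^2>4^{K-1}$. Summing the preceding bound over runs and using (7),
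$$(\mathbb E2^K)^2\le\mathbb E4^K\le4^{k_0}+C\,\mathbb E2^K+8\sigma^2T.$$
So $\mathbb E2^K\le C+3\sigma\sqrt T$, and (7) proves the theorem. ∎

### B.2 Intermediate Lemmas for Theorem 2

We first choose $c$ large, and then $C$. Constants in $O(\cdot)$ are absolute and may depend on $c$, but those in exponents $2^{O(J)}$ do not. Since $J\ge C\log_2H$, we may assume that $J$ exceeds any given constant and that $2^J$ exceeds any given polynomial in $H$ and $J$. "With high probability" (w.h.p.) means with failure probability at most $2^{-c'J}$, where $c'\to\infty$ as $c\to\infty$.

Increase $l$ and decrease $\mu$ by constant factors so that $(l,\alpha)$, with $\alpha=(8\kappa)^{-1/2}$, is one of the guesses. Call it *correct*. Replace $\Delta$ by $\max\{\Delta,M\epsilon^2/l\}$, and put
$$Q=l\Delta/\epsilon^2\ge M,\qquad \eta=\epsilon/J,\qquad E=\eta^2/(\kappa l).$$
Since $J^{12}Q^{2/3}\le Q+J^{36}$, condition (3) implies
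$$T\ge C'Q\big(\sqrt\kappa+\kappa\sigma^2/\epsilon^2\big),\qquad q\ge J\sqrt\kappa\,Q^{2/3},\qquad \sigma^2/(\mu q)\le E/J^4,\tag{8}$$
where $C'$ is as large as we wish. We also have $2^{-J}\le E/J^4$.

For a center $z$, define
$$f_z=f+l\|x-z\|^2,\qquad \Phi_z=\Phi+l\|x-z\|^2,\qquad d_z(y)=\min_xf_z(x,y).$$
Both $f_z(\cdot,y)$ and $\Phi_z$ are $l$-strongly convex. The minimizer $X_z(y)$ of $f_z(\cdot,y)$ is the fixed point of the $\frac12$-contraction $x\mapsto z-\nabla_xf(x,y)/(2l)$. Hence it is 1-Lipschitz in $y$ and 2-Lipschitz in $z$.

Let $x^\circ$ minimize $\Phi_z$, with value $\Psi_z$, and let $y^\circ=y^*(x^\circ)$. This pair is a saddle point of $f_z$, and
$$\Psi_z-d_z(y)\ge\max\big\{\tfrac\mu2\|y-y^\circ\|^2,\ \tfrac l2\|X_z(y)-x^\circ\|^2\big\}.\tag{9}$$
We measure the quality of a pair by
$$R_z(x,y)=\Psi_z-d_z(y)+l\|x-X_z(y)\|^2.$$

**Lemma 4 (proximal solver).** With the correct guess and $N\ge3/\alpha$, the output $(x',y'),\bar x$ of Prox$(z,x,y;N,B)$ satisfies
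$$\mathbb E\big[R_z(x',y')+\Phi_z(\bar x)-\Psi_z\big]\le8e^{-\alpha N}R_z(x,y)+17\nu,\qquad \nu=\frac{\sigma^2}{l\alpha B}.$$
Moreover, $R_{z'}(x,y)\le2R_z(x,y)+12l\|z-z'\|^2$ for all $z,z'$.

*Proof.* Drop the subscript $z$ from $d,X,\Psi,R$. Index the iterates of Prox by $t$, and put $v_t=(1-\alpha)u_t+\alpha w_t$. Then
$$u_{t+1}=\mathcal P_{\mathcal Y}\big(v_t+\tfrac\alpha\mu G_t^y\big),\qquad y_{t+1}-w_t=\alpha(u_{t+1}-v_t).$$
Let $\xi_t$ be the error of $G_t^y$, and let $\ell_t$ be the linearization of $f_z(x_{t+1},\cdot)$ at $w_t$. Write
$$a_t=\|x_{t+1}-X(w_t)\|,\quad b_t=\|y_{t+1}-w_t\|,\quad c_t=\|x_{t+1}-X(y_t)\|,\quad s_t=\|x_t-X(y_t)\|.$$

*One iteration.* We have $\|\nabla_xf_z(x_{t+1},y_{t+1})\|\le3la_t+lb_t$. Strong convexity in $x$, with smoothness and concavity in $y$, gives
$$d(y_{t+1})\ge\ell_t(y_{t+1})-\tfrac32lb_t^2-9la_t^2,\qquad \ell_t(y_t)\ge d(y_t)+\tfrac l2c_t^2.$$
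For every $y\in\mathcal Y$, the projection inequality and $\mu/(2\alpha^2)=4l$ give
$$\alpha\langle G_t^y,y-u_{t+1}\rangle\le\tfrac\mu2\big[(1-\alpha)\|y-u_t\|^2+\alpha\|y-w_t\|^2-\|y-u_{t+1}\|^2\big]-4lb_t^2.$$
Combine this with $\ell_t(y)\ge f_z(x_{t+1},y)+\frac\mu2\|y-w_t\|^2$ and $\|\xi_t\|b_t\le\frac l2b_t^2+\frac1{2l}\|\xi_t\|^2$. The result is
$$\begin{aligned}\alpha\ell_t(u_{t+1})\ge{}&\alpha f_z(x_{t+1},y)+\tfrac\mu2\|y-u_{t+1}\|^2-(1-\alpha)\tfrac\mu2\|y-u_t\|^2\\&+\tfrac72lb_t^2-\tfrac1{2l}\|\xi_t\|^2+\alpha\langle\xi_t,y-v_t\rangle.\end{aligned}$$
Now use $\ell_t(y_{t+1})=(1-\alpha)\ell_t(y_t)+\alpha\ell_t(u_{t+1})$ and $s_{t+1}^2\le2a_t^2+2b_t^2$. For
$$V_t(y)=\Psi-d(y_t)+\tfrac\mu2\|y-u_t\|^2+ls_t^2,$$
we obtain
$$V_{t+1}(y)+\alpha\big(f_z(x_{t+1},y)-\Psi\big)\le(1-\alpha)V_t(y)+\zeta_t-\alpha\langle\xi_t,y-y^\circ\rangle,\tag{10}$$
where
$$\zeta_t=11la_t^2-(1-\alpha)l\big(s_t^2+\tfrac12c_t^2\big)+\tfrac1{2l}\|\xi_t\|^2-\alpha\langle\xi_t,y^\circ-v_t\rangle.$$

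The four contraction steps start within $s_t+c_t+a_t$ of $X(w_t)$. Hence
$$\mathbb Ea_t^2\le\tfrac3{256}\mathbb E(s_t^2+c_t^2+a_t^2)+\frac{\sigma^2}{3l^2B}.$$
Solving for $\mathbb Ea_t^2$ and using $\alpha\le1/4$ gives $\mathbb E\zeta_t\le5\sigma^2/(lB)$.

*Unrolling.* Put $\beta=(1-\alpha)^N\le1/8$, and
$$Z=\sum_t(1-\alpha)^{N-1-t}\zeta_t,\qquad \Xi=\alpha\sum_t(1-\alpha)^{N-1-t}\xi_t.$$
Then $\mathbb EZ\le5\nu$ and $\mathbb E\|\Xi\|^2\le\alpha\sigma^2/B$. By (10) and convexity in $x$, simultaneously for all $y\in\mathcal Y$,
$$V_N(y)+(1-\beta)\big(f_z(\bar x,y)-\Psi\big)\le\beta V_0(y)+Z-\langle\Xi,y-y^\circ\rangle.$$
Let $R$ be the quality of the input. At $y=y^\circ$, (9) gives $V_0\le2R$, and $f_z(\bar x,y^\circ)\ge\Psi$. Therefore
$$\mathbb ER(x',y')\le\mathbb EV_N(y^\circ)\le2\beta R+5\nu.$$
For general $y$, we have $V_0(y)\le3R+\mu\|y-y^\circ\|^2$ and $V_N(y)\ge\frac\mu4\|y-y^\circ\|^2-V_N(y^\circ)$. Taking $y=y^*(\bar x)$ and applying Young's inequality,
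$$\tfrac78\big(\Phi_z(\bar x)-\Psi\big)\le3\beta R+Z+V_N(y^\circ)+2\|\Xi\|^2/\mu.$$
So $\mathbb E[\Phi_z(\bar x)-\Psi]\le6\beta R+12\nu$, which proves the first claim.

*Moving the center.* Put $h=\|z-z'\|$ and $\Lambda=\Psi_z-d_z(y)$. Since $\Psi_{z'}\le\Phi_{z'}(x^\circ)$, every $x''$ satisfies
$$\Psi_{z'}-f_{z'}(x'',y)\le\Lambda-\tfrac l2\|x''-X_z(y)\|^2+2lh\|x''-x^\circ\|\le2\Lambda+4lh^2.$$
The last step uses the triangle inequality, (9) and Young's inequality. Maximize over $x''$, and use $\|X_{z'}(y)-X_z(y)\|\le2h$. ∎

The lemma also covers the frozen version, by taking a primal space of dimension zero. In that case $R=\Gamma$.

**Lemma 5 (dual solutions and gradient norms).** Let $\|x-x_0\|\le2^J$.

1. With the correct guess, the expectation in Lemma 4 is $O(E/J^3)$ for Long$(x)$ and for its frozen version.
2. W.h.p., $\Gamma(x,\mathrm{Dual}(x))\le E$, and hence $l\|\mathrm{Dual}(x)-y^*(x)\|\le\sqrt2\eta$.
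3. W.h.p., $\big|\mathrm{Norm}(x)-\|\nabla\Phi(x)\|\big|\le4\eta$.

*Proof.* (1) The initial quality is at most $\Gamma(x,y_0)+\frac3{2l}\|\nabla_xf(x,y_0)\|^2\le2^{O(J)}$. By (8), $q\ge N$ and $\nu=O(J\sigma^2/(\mu q))=O(E/J^3)$. Apply Lemma 4 with $\alpha N=cJ$.

(2) By Markov's inequality, w.h.p. one of the $cJ$ runs with the correct guess has gap $O(E/J^3)$. Its output is not discarded, by Lemma 1.

Consider one bisection, and let $h$ be the objective parametrized by arc length. W.h.p., all derivative estimates have error at most $\varsigma=2\sigma/\sqrt q$. Thus the left end of the bracket either has not moved or has $h'\ge-\varsigma$. The right end either has not moved or has $h'\le\varsigma$.

By strong concavity, the maximum over the bracket is within $\varsigma^2/(2\mu)$ of the maximum over the segment. On the final bracket, $h$ varies by at most $2^{O(J)-cJ}\le2^{-J}$. Each bisection therefore loses at most $3E/J^4$ relative to its better endpoint. There are $O(J^3)$ bisections, so the final gap is $O(E/J)\le E$.

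(3) Combine (2), Lemma 3 and $\sigma/\sqrt q\le\eta$. ∎

Call a round *regular* if, at its start,
$$\epsilon/2<\hat\epsilon\le2^{J/2},\qquad \theta\le16\Delta,\qquad \Phi(x)\le\Phi^*+2\Delta,\qquad \|x-x_0\|\le2^{J-1}.$$
For every guess, a trial moves by at most $K\rho\le5120\,\theta/\hat\epsilon$. In a regular round, therefore,
$$D:=\|x^+-x\|=O(\theta/\epsilon),\qquad \eta D=O(\theta/J),\qquad lD^2=O(Q\theta).\tag{11}$$
All centers $z_k$ then lie within $2^J$ of $x_0$.

**Lemma 6 (comparison).** In a regular round with any guess, put $W=\Phi(x^+)-\Phi(x)$. W.h.p., both statements hold:

1. If Compare passes, then $W\le-\theta/2+O(E)$.
2. If $W\le-2\theta$, then Compare passes.

*Proof.* By Lemma 5, we may assume that $y$ and $y^+$ have gaps at most $E$. Then
$$|I_x+I_y-W|\le E,\qquad I_y\le E.$$
Put $Y=\|y^+-y\|$ and $U=\max\{W,0\}$. Lemmas 1 and 2 give
$$\sqrt{\mu E}\,Y\le\eta D+3E,\qquad Y\le\sqrt\kappa D+O\big(\sqrt{(\Delta+U)/\mu}\big).\tag{12}$$

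Let $h:[0,1]\to\mathbb R$ be $f$ along a segment of length $a$. Each stratified estimate is unbiased. Its variance is at most $\sigma^2a^2/q+q^{-2}\sum_i\omega_i^2$, where $\omega_i$ is the oscillation of $h'$ on cell $i$.

*The primal integral.* Here $\omega_i\le lD^2/q$. Lemma 3, (8) and (11) give, w.h.p.,
$$|\hat I_x-I_x|=O\big(\eta D+lD^2q^{-3/2}\big)=O(\theta/J).\tag{13}$$

*The dual integral.* The noise contributes $O(\sigma Y/\sqrt q)=O(\sqrt{\mu E}\,Y)=O(\eta D+E)$. The function $h$ is concave and $lY^2$-smooth, so
$$\sum_i\omega_i=\Theta:=h'(0)-h'(1),\qquad \omega_i\le\min\{\Theta,lY^2/q\}.$$
For $t\in[0,1]$ we have $th'(0)-lY^2t^2/2\le h(t)-h(0)\le E$. Optimizing $t$ gives $h'(0)\le2E+\sqrt{2lE}\,Y$. The same argument at $(x^+,y^+)$, followed by the Lipschitz bound in $x$, gives $-h'(1)\le2E+\sqrt{2lE}\,Y+lDY$. Hence
$$\Theta\le lDY+4E+2\sqrt{2lE}\,Y.$$
The quadrature contributes $O\big(q^{-1}\sqrt{\Theta\min\{\Theta,lY^2/q\}}\big)$. There are three cases.

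- If $\Theta\ge2lDY$, this is $O\big((E+\sqrt{lE}\,Y)/q\big)=O(\eta D+E)$, by $q\ge\sqrt\kappa$ and (12).
- If $\Theta<2lDY$ and $Y\le2\sqrt\kappa D$, it is $O(lD^{1/2}Y^{3/2}q^{-3/2})=O(\kappa^{3/4}Q\theta q^{-3/2})=O(\theta/J)$.
- In the remaining case, (12) gives $Y=O(\sqrt{(\Delta+U)/\mu})$. The contribution is then
$$O(lDY/q)=O\big(\theta\sqrt{\kappa Q(1+U/\Delta)}/q\big)=O((\theta+U)/J).$$

Thus, w.h.p.,
$$|\hat I_y-I_y|=O\big((\theta+U)/J+E\big).\tag{14}$$

*Statement 1.* If the test passes, then (13), (14) and $\min\{I_y,0\}\ge I_y-E$ give $W\le-\theta+(\theta+U)/2+O(E)$. This implies the claim for either sign of $W$.

*Statement 2.* Here $U=0$. If $\theta\ge JE$, then $\hat I_x+\hat I_y\le W+O(\theta/J)\le-\theta$.

If $\theta<JE$, then $\kappa lD=O(\eta)$ by (11). Consequently $\nabla_xf(\cdot,y^+)$ is within $O(\eta)$ of $\nabla\Phi$ on all of $[x,x^+]$. This gives $\hat I_x\le W+O(\eta D+\theta/J)\le-\theta$, and the test again passes. ∎

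Let $\theta^*$ be the power of two in $[32\Delta/M,\,64\Delta/M)$. Then $\theta^*\ge2^{-J}$ and $\theta^*\ge J^2E$.

**Lemma 7 (the correct guess).** In a regular round with $\theta\le\theta^*$, the correct guess succeeds with conditional probability at least $3/4$.

*Proof.* Here $K=O(Q/M)$. By (8), we have $n\ge KN$, and the $K$ proximal calls have
$$\nu\le320K\sigma^2/(\mu n)\le10^{-7}ls^2.$$
Let $R_k$ and $R_k'$ be the qualities of the input and output of call $k$. Let $e_k=\Phi_{z_k}(\bar x_k)-\Psi_{z_k}$. Lemma 5 gives $\mathbb ER_0\le ls^2$. By Lemma 4 and $\rho\le s$,
$$\mathbb E(R_k'+e_k)\le8e^{-20}\,\mathbb ER_k+17\nu,\qquad R_{k+1}\le2R_k'+12ls^2.$$
Induction gives $\mathbb ER_k\le14ls^2$ and $\mathbb Ee_k\le10^{-5}ls^2$. So, with probability at least $0.99$,
$$\sum_ke_k\le Kls^2/240.\tag{15}$$

Let $s_k$ be the distance from $z_k$ to the minimizer of $\Phi_{z_k}$. Strong convexity gives
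$$\Phi(z_{k+1})\le\Phi_{z_k}(z_{k+1})\le\Phi(z_k)-\lambda_k\big(ls_k^2/2-e_k\big).$$
Thus a step raises $\Phi$ by at most $e_k$. If $s_k>s$ and $e_k\le ls^2/4$, then $\|\bar x_k-z_k\|\le2s_k$ and $\lambda_k\ge\rho/(2s_k)$. Such a step lowers $\Phi$ by at least $l\rho s/8$.

Suppose (15) holds and at least $K/10$ indices have $s_k>s$.

- If $K=1$, the decrease is at least $l\rho s/8=40\theta$.
- If $K>1$, then $\rho=s$, and step $k$ lowers $\Phi$ by at least $\frac18ls^2\mathbf 1_{s_k>s}-\frac32e_k$. The total decrease is at least $Kls^2/160\ge2\theta$.

In either case the round succeeds w.h.p., by Lemma 6.

Suppose instead that fewer than $K/10$ indices have $s_k>s$. The random index then has $s_k\le s$ with probability at least $0.9$. By Lemma 5, the candidate has $\Phi_{z_k}(\tilde x)-\Psi_{z_k}\le E$ with conditional probability at least $0.99$. When both events hold, $\tilde x$ lies within $2^J$ of $x_0$. Since $\Phi_{z_k}$ is $4\kappa l$-smooth,
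$$\|\nabla\Phi(\tilde x)\|\le\sqrt{8\kappa lE}+2l\big(\sqrt{2E/l}+s\big)\le6\eta+\hat\epsilon/4.$$
W.h.p., $\mathrm{Norm}(\tilde x)\le10\eta+\hat\epsilon/4\le\hat\epsilon/2$. Overall, the success probability exceeds $3/4$. ∎

### B.3 Proof of Theorem 2

**Budget.** A call of Dual costs $O(J^5q)$, so a round costs $5n+O(J^5q)$. The total is at most $T/2+O(T/J)\le T$.

**The good event.** Consider a stay at one level $\theta\le\theta^*$, up to the first irregular round. Let $k$ be the credit of the correct guess. By Lemma 7, $3^{-k}$ is a supermartingale. The probability that $k$ reaches zero is therefore at most $3^{-cJ}$.

A union bound over polynomially many events in $J$ shows that the following hold w.h.p.:

- Every call of Dual or Norm within $2^J$ of $x_0$ satisfies Lemma 5.
- Every comparison in a regular round satisfies Lemma 6.
- Before the first irregular round, the correct guess never runs out of credit at a level $\theta\le\theta^*$.

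Work on this event.

**All rounds are regular while $\hat\epsilon>\epsilon/2$.** The first such round is regular, and we proceed by induction.

The level is never halved from a value at most $\theta^*$. Passes with $\theta<\theta^*$ therefore occur only in the rising phase, once per level. There are at most $2J$ of them, and together they raise $\Phi(x)$ by $O(JE)\le\Delta$.

Every other pass lowers $\Phi(x)$ by at least $\theta/2-O(E)\ge\theta/4$. Thus $\Phi(x)\le\Phi^*+2\Delta$, and
$$\sum_{\text{passes with }\theta\ge\theta^*}\theta\le8\Delta.\tag{16}$$
In particular, no level above $8\Delta$ is doubled, so $\theta\le16\Delta$. By (11), $\|x-x_0\|=O(M\Delta/\epsilon)\le2^{J-1}$. Finally, $\hat\epsilon$ never increases. This completes the induction.

**Counting rounds.** Suppose $\hat\epsilon>\epsilon/2$ throughout. By (16), there are at most $8\Delta/\theta^*\le M/4$ passes with $\theta\ge\theta^*$. There are $O(J)$ other passes and $O(J)$ halvings of $\hat\epsilon$. Hence there are at most $M/4+O(J)$ successes.

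The level rises and then falls within $[2^{-J},2^J]$, so credits are restored $O(J)$ times. Each restoration supplies $O(J^3)$ credits. The number of failures is therefore at most the number of successes plus $O(J^4)$.

The total number of rounds is at most $M/2+O(J^4)<M$, a contradiction. So the algorithm ends with $\hat\epsilon\le\epsilon/2$.

**Expectation.** On the good event, Lemma 5 gives
$$\mathcal S(\hat x,\hat y)\le(\epsilon/2+4\eta)^2+2\eta^2\le\epsilon^2/2.$$
On every outcome, $\|\hat x-x_0\|\le2^J$ and $\|\hat y-y_0\|\le4^J$, so $\mathcal S(\hat x,\hat y)\le2^{O(J)}$. For $c$ large enough, the complement of the good event contributes at most $2^{-J}\le\epsilon^2/2$ to the expectation. Hence $\mathbb E\,\mathcal S(\hat x,\hat y)\le\epsilon^2$. ∎
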